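\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{defin}[tm]{Definition}
\newtheorem{pp}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\title{Equations of signature $(2,2n,n)$ via Hilbert newforms and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $Cx^2+Dy^{2n}=z^n$ has no non-trivial primitive solutions for all large $n$ whenever $C\geq 3$ and $D\geq 1$ are coprime squarefree integers with $CD\not\equiv 7 \pmod 8$. For $CD\equiv 7\pmod 8$ the same holds unless an explicit equation of Ramanujan--Nagell type is soluble. We also prove a version for large prime exponents over every totally real field, under purely local conditions on $C$ and $D$. The proof attaches to each obstructing newform an element of norm one in a CM field and applies Kronecker's theorem to it. No newform is computed and no conjecture is assumed.
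\end{abstract}

\section{Introduction}

By a theorem of Darmon and Granville \cite{DG}, a generalized Fermat equation with fixed coefficients and fixed hyperbolic signature has finitely many primitive solutions. When an exponent varies the main tool is the modular method. For the equation $ax^p+by^p=cz^2$, Darmon and Merel \cite{DM} settled the case $a=b=c=1$, and many other coefficients were treated by Bennett--Skinner \cite{BS} and Ivorra--Kraus \cite{IK}. It is conjectured in \cite{IK} that for large $p$ every primitive solution has $xy\in\{0,\pm1\}$. The difficulty is to discard the newforms produced by level lowering, whose number grows with the coefficients.

Here we study the subfamily
\begin{equation}\label{main}
Cx^2+Dy^{2n}=z^n,
\end{equation}
which for $y=1$ is the generalized Lebesgue--Nagell equation. For $D$ a prime power, Cazorla Garc\'ia \cite{CG} gave algorithmically testable conditions under which the exponent is bounded. Over totally real fields, asymptotic results in signature $(p,p,2)$, such as those of \cite{IKO} and \cite{Mo}, follow Freitas and Siksek \cite{FS}. They depend on a criterion for the solutions of an $S$-unit equation, which is then verified for particular fields. See \cite{CIKO} for recent work with coefficients.

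\begin{defin}
Let $F$ be a number field and $C,D\in\OO_F$. A solution $(x,y,z)\in\OO_F^3$ of (\ref{main}) is \emph{primitive} if $Cx$ and $Dy$ are coprime, and \emph{non-trivial} if $xyz\neq0$. A prime ideal is \emph{odd} if it does not divide $2$.
\end{defin}

Our approach is to factor (\ref{main}) over the CM field $K=F(\sqrt{-CD})$. The two conjugate factors and their difference give a Frey curve which is defined over $F$ and has $2$-division field $K$. If there are solutions for infinitely many prime exponents, level lowering leads to a fixed elliptic curve $E'$. Counting points modulo $4$ shows that, after an isogeny, the $2$-division field of $E'$ is $F$ or $K$, and inertia at a prime dividing $C$ excludes $F$. The Legendre parameter of $E'$ then has absolute value $1$ at every complex place. Kronecker's theorem now takes the place of the $S$-unit equation, however large the unit group of $F$ may be. We obtain the following result.

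\begin{tm}\label{thm}
\begin{itemize}
\item[(I)] Let $C\geq3$ be squarefree, let $D\geq1$ be prime to $C$, and let $D_0$ be the squarefree part of $D$. Suppose that no odd prime factor of $D$ splits in $\Q(\sqrt{-CD})$, and that
\begin{equation}\label{RN}
Cu^2+D_0v^2=2^k
\end{equation}
has no solution with $k\geq 3$, $uv$ odd and every prime factor of $v$ dividing $D$. Then, for all sufficiently large integers $n$, equation (\ref{main}) has no non-trivial primitive solution in $\Z$.
\item[(II)] Let $F$ be a totally real field and let $C,D\in\OO_F$ be coprime, with $CD$ totally positive. Suppose that some odd prime divides $C$ exactly once, that some odd prime divides $D$, and that no prime dividing $2CD$ splits in $F(\sqrt{-CD})$. Then, for all sufficiently large primes $n$, equation (\ref{main}) has no non-trivial primitive solution in $\OO_F$.
\end{itemize}
\end{tm}

A solution of (\ref{RN}) forces $CD_0\equiv7\pmod 8$. So part (I) applies to all coprime squarefree $C\geq3$ and $D\geq1$ with $CD\not\equiv7\pmod8$. For these coefficients it also shows that $Cx^n+Dy^n=z^n$ has no non-trivial primitive solution for any large even $n$. Part (II) applies, for instance, to $6x^2+5y^{2p}=z^p$ over every totally real field of discriminant prime to $30$.

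The theorem does not cover all coefficients. In particular we leave open the cases $C=1,2$ and the pairs $(C,D)$ for which (\ref{RN}) is soluble, and we do not make the bound on $n$ explicit.

The passage from newforms to elliptic curves goes back to Mazur and Kraus \cite{Kr}, and we use it in the form given in \cite{FS}. Bennett and Dahmen \cite{BD} transferred torsion fields from the Frey curve to $E'$ in the case of irreducible Klein forms. For curves with a rational point of order $2$, comparisons of $2$-division fields appear over $\Q$ in \cite{BBF} and \cite{CG}. Inertial types and $2$-adic lattices of obstructing forms are also combined by Freitas and Kraus \cite{FK}.

\section{Relating the equation to a CM field}

Let $F$ be totally real, $K/F$ a totally imaginary quadratic extension, and $\alpha\mapsto\bar\alpha$ its non-trivial automorphism. Let $S$ be a finite set of primes of $F$ containing those above $2$ and those ramified in $K$. A prime of $K$ is \emph{outside $S$} if it lies above no member of $S$. We write $\cc$ for an odd prime of $F$ ramified in $K$, and $\CC$ for the prime above it.

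\begin{defin}
Let $p$ be a prime. An element $\alpha\in\OO_K\setminus\OO_F$ is \emph{$p$-admissible} if every prime $\PP$ of $K$ outside $S$ divides at most one of $\alpha,\bar\alpha$ and satisfies
$$\nu_\PP(\alpha)\equiv\nu_\PP(\alpha-\bar\alpha)\equiv0\pmod p.$$
\end{defin}

\begin{pp}\label{relate}
Let $CD$ be totally positive, $K=F(\sqrt{-CD})$, and $S$ the set of primes dividing $2CD$. If $(x,y,z)$ is a non-trivial primitive solution of (\ref{main}) with $n=p$, then
$$\alpha=Cx+y^p\sqrt{-CD}$$
is $p$-admissible. If an odd prime $\cc$ divides $C$ exactly once, then it ramifies in $K$ and $\nu_\CC(\alpha)=1$. Moreover $\alpha/\bar\alpha\equiv1$ modulo every odd prime of $K$ dividing $D$.
\end{pp}
\textbf{Proof:} We have
$$\alpha+\bar\alpha=2Cx,\qquad \alpha-\bar\alpha=2y^p\sqrt{-CD},\qquad \alpha\bar\alpha=Cz^p.$$
A prime outside $S$ dividing both $\alpha$ and $\bar\alpha$ would divide $x$ and $y$. Admissibility then follows from the last two identities. The prime $\cc$ does not divide $Dy$, so it ramifies, $\nu_\CC(y^p\sqrt{-CD})=1$ and $\nu_\CC(Cx)\geq2$. Modulo a prime dividing $D$ we have $\alpha\equiv\bar\alpha\equiv Cx\not\equiv0$.\qed

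For $t\in K\setminus\{0,1\}$ put
$$J(t)=2^8\,\frac{(t^2-t+1)^3}{t^2(1-t)^2}.$$
Let $\PP$ be odd. If $\nu_\PP(t)\neq0$ then $\nu_\PP(J(t))=-2|\nu_\PP(t)|$, and if $\nu_\PP(1-t)>0$ then $\nu_\PP(J(t))=-2\nu_\PP(1-t)$. Hence
\begin{equation}\label{Jint}
\nu_\PP(J(t))\geq0\iff \nu_\PP(t)=\nu_\PP(1-t)=0 .
\end{equation}

\begin{lemma}\label{kron}
Let $\lambda\in K$ satisfy $\lambda\bar\lambda=1$.
\begin{itemize}
\item[(a)] $\lambda$ is a unit at every prime which does not split in $K/F$.
\item[(b)] If $\lambda\in\OO_K^\times$ and $\lambda\equiv-1$ modulo some odd prime, then $-\lambda$ is a root of unity of odd order and $J(\lambda)$ is an algebraic integer.
\end{itemize}
\end{lemma}
\textbf{Proof:} If $\PP=\bar\PP$ then $\nu_\PP(\lambda)=\nu_\PP(\bar\lambda)=-\nu_\PP(\lambda)$, which gives (a). As $K$ is a CM field, all complex conjugates of $\lambda$ have absolute value $1$. In (b), Kronecker's theorem therefore shows that $\eta=-\lambda$ is a root of unity. It is congruent to $1$ modulo an odd prime, so its order is a power of the residue characteristic and is odd. Thus $1-\lambda=1+\eta$ is $2$ or a unit, and $J(\lambda)$ is integral.\qed

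Part (II) of Theorem \ref{thm} will be deduced from the next statement, which is proved in Section 5.

\begin{tm}\label{general}
Suppose that no prime of $S$ splits in $K$, and let $\cc$ be an odd prime ramified in $K$. For all sufficiently large primes $p$, if $\alpha$ is $p$-admissible and $\nu_\CC(\alpha)=1$, then $J(\alpha/\bar\alpha)$ is integral at every prime of $S$.
\end{tm}

\section{The Frey curves}

To $\alpha\in\OO_K\setminus\OO_F$ we attach
$$E(\alpha):\quad Y^2=X(X-\alpha)(X-\bar\alpha).$$
Conjugation interchanges two roots of the cubic, so $E(\alpha)$ is defined over $F$. It has the $F$-rational point $(0,0)$ of order $2$, and its $2$-division field is $K$. Its invariants are
$$\Delta=2^4(\alpha\bar\alpha)^2(\alpha-\bar\alpha)^2,\qquad c_4=2^4(\alpha^2-\alpha\bar\alpha+\bar\alpha^2),\qquad j=J(\alpha/\bar\alpha).$$

\begin{pp}\label{semi}
If $\alpha$ is $p$-admissible and $\fl\notin S$, then this model is minimal and semistable at $\fl$, and $p\mid\nu_\fl(\Delta)$.
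\end{pp}
\textbf{Proof:} Let $\PP$ lie above $\fl$. It is odd, unramified over $F$, and divides at most one of $\alpha$, $\bar\alpha$, $\alpha-\bar\alpha$. If it divides one of them, then it does not divide $c_4$. The three valuations are multiples of $p$, because $\nu_\PP(\bar\alpha)=\nu_{\bar\PP}(\alpha)$.\qed

For each odd ramified prime $\cc$ choose a uniformizer $\pi$ of $F_\cc$. The field $L=F_\cc^{\rm ur}(\pi^{1/4})$ is cyclic of degree $4$ over $F_\cc^{\rm ur}$. Fix an element $\tau_\cc$ of the inertia group at $\cc$ whose image generates $\mathrm{Gal}(L/F_\cc^{\rm ur})$.

\begin{pp}\label{inertia}
If $\nu_\CC(\alpha)=1$, then $\tau_\cc$ has trace $0$ on the Tate module $T_\ell E(\alpha)$ for every prime $\ell$ not divisible by $\cc$.
\end{pp}
\textbf{Proof:} Write the curve as $Y^2=X^3+aX^2+bX$. Then $\nu_\cc(a)\geq1$ and $\nu_\cc(b)=1$, so $\Delta=16b^2(a^2-4b)$ has valuation $3$. Over $L$, replacing $(X,Y)$ by $(\pi^{1/2}X,\pi^{3/4}Y)$ gives
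$$Y^2=X^3+a\pi^{-1/2}X^2+b\pi^{-1}X,$$
which has good reduction. Good reduction over an extension of ramification index $e$ requires $12\mid 3e$. By the criterion of N\'eron--Ogg--Shafarevich, $\tau_\cc$ acts on $T_\ell E(\alpha)$ with order exactly $4$. Its determinant is $1$, so its eigenvalues are $\pm\sqrt{-1}$.\qed

We will also need the following standard fact.

\begin{lemma}\label{four}
The number of points of an elliptic curve $Y^2=X(X^2+aX+b)$ over a finite field of odd characteristic is even. It is divisible by $4$ if and only if $a^2-4b$ or $b$ is a square.
\end{lemma}
\textbf{Proof:} The point $(0,0)$ has order $2$. If $a^2-4b$ is a square, all the $2$-torsion is rational. If $b$ is a square, the same holds for the isogenous curve
\begin{equation}\label{isog}
Y^2=X(X^2-2aX+a^2-4b),
\end{equation}
whose quadratic factor has discriminant $16b$. If neither is a square, then $(0,0)$ is the only rational point of order $2$. Its halves satisfy $X^2=b$, so they are not rational.\qed

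\section{The Galois representations of $E(\alpha)$}

Let $\alpha$ be $p$-admissible and $E=E(\alpha)$, and let $\bar\rho_{E,p}$ be the representation of $G_F$ on $E[p]$. In this section ``large'' means larger than a constant depending only on $K$ and $S$. In particular $p$ is unramified in $F$ and lies below no prime of $S$.

\subsection{Modularity}

If $F=\Q$ then $E$ is modular by \cite{BCDT}. In general we use the theorem of Freitas, Le Hung and Siksek \cite{FLS} that the non-modular elliptic curves over a given totally real field have only finitely many $j$-invariants.

\begin{pp}\label{modular}
Suppose that no prime of $S$ splits in $K$, that $\nu_\CC(\alpha)=1$ and that $j(E)\notin\OO_F$. If $p$ is large, then $E$ is modular.
\end{pp}
\textbf{Proof:} Otherwise $t=\alpha/\bar\alpha$ lies in a fixed finite set. Its valuations outside $S$ are multiples of $p$, so for large $p$ they vanish. By Lemma \ref{kron}(a), $t$ is a unit. Since $\alpha+\bar\alpha\in\cc\OO_K=\CC^2$, we have $t\equiv-1\pmod\CC$. Lemma \ref{kron}(b) shows that $j(E)$ is integral, a contradiction.\qed

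\subsection{Irreducibility and level lowering}

We quote three results as they are stated in \cite[Theorems 6, 7 and 8]{FS}. The second rests on the work of Fujiwara, Jarvis and Rajaei. All newforms have parallel weight $2$ and trivial character.

\begin{itemize}
\item[(A)] Over a Galois totally real field, if $p$ exceeds a constant depending on the field, then $\bar\rho_{E,p}$ is irreducible for every elliptic curve $E$ semistable at the primes above $p$.
\item[(B)] Let $p\geq5$ be unramified in $F$, with $\Q(\zeta_p)^+\not\subset F$. Let $E/F$ be modular with $\bar\rho_{E,p}$ irreducible. Suppose that at each prime above $p$ the curve is semistable and the valuation of its minimal discriminant is a multiple of $p$. Then $\bar\rho_{E,p}\cong\bar\rho_{f,\varpi}$ for a Hilbert newform $f$ and a prime $\varpi\mid p$ of its coefficient field. The level of $f$ is the conductor of $E$ with those multiplicative primes removed at which $p$ divides the valuation of the minimal discriminant.
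\item[(C)] Let $f$ be a Hilbert newform with rational eigenvalues. If $[F:\Q]$ is odd, or if $f$ is in the discrete series at some finite place, then there is an elliptic curve over $F$ with the same $L$-function as $f$ and conductor equal to the level of $f$.
\end{itemize}

\begin{pp}\label{lower}
There is a finite set $\mathcal N$ of newforms over $F$, with levels supported on $S$, such that the following holds. If $p$ is large, $\alpha$ is $p$-admissible and $E=E(\alpha)$ is modular, then $\bar\rho_{E,p}$ is irreducible and isomorphic to $\bar\rho_{f,\varpi}$ for some $f\in\mathcal N$ and $\varpi\mid p$.
\end{pp}
\textbf{Proof:} By Proposition \ref{semi} we may apply (A) over the Galois closure of $F$, and then (B). The resulting level is supported on $S$. Its exponent at $\qq$ is at most $2+3\nu_\qq(3)+6\nu_\qq(2)$, by the usual bound for the conductor of an elliptic curve. So only finitely many levels occur.\qed

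\section{Eliminating newforms}

Consider the following situation, in which primes of $S$ are allowed to split in $K$.

\begin{quote}
$(\ast)$ There are an infinite set $\mathcal P$ of primes, an odd ramified prime $\cc$ and a form $f\in\mathcal N$ with this property: for each $p\in\mathcal P$ we are given a $p$-admissible $\alpha_p$ with $\nu_\CC(\alpha_p)=1$, and the curve $E_p=E(\alpha_p)$ has $\bar\rho_{E_p,p}$ irreducible and isomorphic to $\bar\rho_{f,\varpi_p}$ for some $\varpi_p\mid p$.
\end{quote}

Let $M$ be the set of $\qq\in S$ such that $\nu_\qq(j(E_p))<0$ for infinitely many $p\in\mathcal P$.

\begin{pp}\label{curve}
Assume $(\ast)$, and that $F=\Q$ or $M\neq\emptyset$. Then there is an elliptic curve $E'/F$, with good reduction outside $S$ and potentially multiplicative reduction at the primes of $M$, such that $\bar\rho_{E',p}\cong\bar\rho_{E_p,p}$ for all $p\in\mathcal P$.
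\end{pp}
\textbf{Proof:} Fix $\fl\notin S$. For $p\in\mathcal P$ prime to $\fl$, the eigenvalue $a_\fl(f)$ is congruent modulo $\varpi_p$ to $a_\fl(E_p)$ if $E_p$ has good reduction at $\fl$, and to $\pm(N\fl+1)$ otherwise. These integers lie in a finite set independent of $p$. One of them occurs for infinitely many $p$, and so equals $a_\fl(f)$. By strong multiplicity one, all the eigenvalues of $f$ are rational.

Let $\qq\in M$ and let $\phi$ be a lift of the arithmetic Frobenius at $\qq$. By local-global compatibility \cite{Ca}, \cite{Ta}, the trace of $\phi$ in the $p$-adic representation of $f$ is an algebraic number $a$ independent of $p$, for $p$ prime to $\qq$. The theory of the Tate curve gives $a\equiv\pm(N\qq+1)$ modulo infinitely many primes, so $|a|=N\qq+1$. The local component of $f$ at $\qq$ is tempered \cite{Bl}. If it were not a twist of the Steinberg representation we would therefore have $|a|\leq2\sqrt{N\qq}$, which is false.

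So $f$ is a twist of Steinberg at every prime of $M$, and (C) provides $E'$. Its reduction at these primes is potentially multiplicative, again by local-global compatibility. The last assertion follows from the irreducibility of $\bar\rho_{E_p,p}$ and the Brauer--Nesbitt theorem.\qed

\begin{pp}\label{lambda}
In Proposition \ref{curve} we may choose $E'$ so that $j(E')=J(\lambda)$, where $\lambda\in K$ has the following properties.
\begin{itemize}
\item[(a)] $\lambda\bar\lambda=1$, and $\lambda$ and $1-\lambda$ are units outside $S$.
\item[(b)] $\lambda\equiv-1\pmod\CC$ for every odd ramified prime $\cc$ such that $\nu_\CC(\alpha_p)=1$ for all $p\in\mathcal P$.
\item[(c)] $\lambda\equiv1$ modulo the prime of $K$ above $\qq$, for every odd $\qq\in M$ which does not split in $K$.
\end{itemize}
\end{pp}
\textbf{Proof:} We proceed in three steps.

(1) \emph{Counting points.} Let $\fl\notin S$, and take $p\in\mathcal P$ large in terms of $\fl$. By Hasse's bound $a_\fl(E')\not\equiv\pm(N\fl+1)\pmod p$. So $E_p$ has good reduction at $\fl$, and by the same bound $a_\fl(E_p)=a_\fl(E')$. Hence $\#E'(\mathbb F_\fl)$ is even, and it is divisible by $4$ when $\fl$ splits in $K$.

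By Chebotarev's theorem, the image of $G_F$ in $\mathrm{Aut}(E'[2])\cong S_3$ has no element of order $3$. It therefore fixes a point of order $2$, and we can write
$$E':\quad Y^2=X(X^2+aX+b),\qquad a,b\in F.$$
By Lemma \ref{four}, one of $a^2-4b$ and $b$ is a square modulo $\fl$ for all but finitely many split primes $\fl$. The primes of $K$ which are split over $F$ have density one. Thus every element of $G_K$ fixes $\sqrt{a^2-4b}$ or $\sqrt b$. A group is not the union of two proper subgroups, so one of these square roots lies in $K$. After replacing $E'$ by the $2$-isogenous curve (\ref{isog}) if necessary, we have $F(E'[2])\subset K$.

(2) \emph{Inertia.} Let $\cc$ be as in (b); at least one such prime exists by $(\ast)$. The trace of $\tau_\cc$ on $T_\ell E'$ is an integer independent of the prime $\ell$, provided $\cc\nmid\ell$. In the case of potentially good reduction this is \cite[Theorem 2]{ST}, and otherwise the trace is $\pm2$. By Proposition \ref{inertia} this integer is divisible by infinitely many primes, so it is $0$. In particular $E'$ has potentially good reduction at $\cc$.

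On $T_2E'$ we now have $\det(\tau_\cc-1)=2$. If $\tau_\cc$ acted trivially on $E'[2]$, this determinant would be divisible by $4$. So $F(E'[2])\neq F$, and hence $F(E'[2])=K$.

(3) \emph{The parameter.} We can now write $E'$ as $Y^2=X(X-\beta)(X-\bar\beta)$ with $\beta\in K\setminus F$. Put $\lambda=\beta/\bar\beta$, so that $\lambda\bar\lambda=1$ and $j(E')=J(\lambda)$. Property (a) follows from (\ref{Jint}) and good reduction outside $S$.

At $\CC$ the invariant $j(E')$ is integral by step (2), so $\lambda$ and $1-\lambda$ are units there. Conjugation acts trivially on the residue field of $\CC$, which gives $\lambda^2\equiv1\pmod\CC$. Therefore $\lambda\equiv-1\pmod\CC$. In (c), $\lambda$ is a unit at $\qq$ by Lemma \ref{kron}(a) and $j(E')$ is not integral there, so (\ref{Jint}) gives the congruence.\qed

\textbf{Proof} (of Theorem \ref{general}): Suppose the statement fails for infinitely many $p$. By Propositions \ref{modular} and \ref{lower}, an infinite subset of these primes satisfies $(\ast)$, and $M\neq\emptyset$ because $S$ is finite. Let $E'$ and $\lambda$ be as in Proposition \ref{lambda}. No prime of $S$ splits, so $\lambda\in\OO_K^\times$ by Lemma \ref{kron}(a). Then $j(E')$ is integral by Lemma \ref{kron}(b). This contradicts the potentially multiplicative reduction of $E'$ at the primes of $M$.\qed

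\textbf{Proof} (of part (II) of Theorem \ref{thm}): Given a solution with exponent $p$, take $\alpha$ as in Proposition \ref{relate}. By (\ref{Jint}), $J(\alpha/\bar\alpha)$ is not integral at an odd prime dividing $D$. Theorem \ref{general} now bounds $p$.\qed

\textbf{Proof} (of part (I) of Theorem \ref{thm}): Here $F=\Q$ and $K=\Q(\sqrt{-CD_0})$. Suppose first that there are non-trivial primitive solutions for infinitely many prime exponents. Since $C\geq3$ is squarefree, it has an odd prime factor. By Propositions \ref{relate} and \ref{lower} we are in situation $(\ast)$, and $M$ contains every odd prime dividing $D$. Take $E'$ and $\lambda$ from Proposition \ref{lambda}. No odd prime of $S$ splits in $K$, so $\lambda$ is a unit away from $2$. There are two cases.

(1) \emph{$\lambda$ is not a unit.} Then $2$ splits in $K$, so $CD_0$ is odd, and $\lambda$ has valuations $\pm m$ at the primes above $2$, with $m\geq1$. The rational number $s=\lambda+\bar\lambda$ has denominator exactly $2^m$, and $|s|<2$. Hence
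$$A=2^m(2+s)=2^mN(1+\lambda),\qquad B=2^m(2-s)=2^mN(1-\lambda)$$
are odd positive integers with $A+B=2^{m+2}$. In particular they are coprime. Their product $-4^m(\lambda-\bar\lambda)^2$ is $CD_0$ times a square. Parts (b) and (c) of Proposition \ref{lambda} give $C\mid A$ and $D_0\mid B$, so $A=Cu^2$ and $B=D_0v^2$ with $uv$ odd. By part (a), every prime factor of $B$ divides $CD$. Since it does not divide $A$, it divides $D$. This is a solution of (\ref{RN}) of the excluded kind.

(2) \emph{$\lambda$ is a unit.} By Lemma \ref{kron}(b), $-\lambda$ has order $1$ or $3$. So $j(E')$ is $1728$ or $0$, and $E'$ has complex multiplication. For large $p\in\mathcal P$, the image of $\bar\rho_{E_p,p}\cong\bar\rho_{E',p}$ is then the normalizer of a Cartan subgroup \cite[\S4.5]{Se}.

If this Cartan subgroup is split and $p$ is large, then $E_p$ has complex multiplication by the theorem of Bilu and Parent \cite{BP}, so $j(E_p)\in\Z$.

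If it is non-split, we use \cite[Theorem 8.1]{DM}. This says that, for $p\geq5$, an elliptic curve over $\Q$ with a rational subgroup of order $2$ and with this image has $j\in\Z[1/p]$. In this case $E'$ is supersingular at $p$, so $\bar\rho_{E_p,p}$ is irreducible on a decomposition group at $p$. Thus $E_p$ is not multiplicative at $p$, and again $j(E_p)\in\Z$.

On the other hand, in terms of the solution,
$$j(E_p)=-\frac{2^6(4Cx^2-3z^p)^3}{D\,(yz)^{2p}}.$$
As $z^p\geq C+D>1$, there is a prime $\ell\mid z$. By primitivity $\ell\nmid Cx$, so $\nu_\ell(j(E_p))\leq12-2p<0$. This is a contradiction.

We have shown that there is a bound $p_0$ such that (\ref{main}) has no non-trivial primitive solution with prime exponent $p>p_0$. The same then holds for every $n$ with a prime factor greater than $p_0$.

Any other large $n$ is divisible by $d=\ell^2$ for some prime $\ell\leq p_0$. A solution with exponent $n$ gives the primitive solution $(x,y^{n/d},z^{n/d})$ with exponent $d$. Since $\frac12+\frac1{2d}+\frac1d<1$, there are only finitely many of these by \cite[Theorem 2]{DG}. As $|z|\geq2$, this bounds $n$.\qed

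Theorem \ref{general} is not tied to equation (\ref{main}). It also applies when $\alpha$, $\bar\alpha$ and $\alpha-\bar\alpha$ come from three factors of $x^r+y^r$. Frey curves over totally real fields built from such factors were used for $r=13$ by Dieulefait and Freitas \cite{DF}.

\begin{cor}
Let $r\geq5$ be a prime, and let $H$ be an integer prime to $r$ which has an odd prime factor. Suppose that every prime dividing $2H$ has even order modulo $r$. Then, for all large primes $p$, the equation $x^r+y^r=Hz^p$ has no integer solution with $\gcd(x,y)=1$ and $r\nmid z$.
\end{cor}
\textbf{Proof:} Let $\zeta$ be a primitive $r$-th root of unity, $K=\Q(\zeta)$, $F$ its maximal real subfield, and $S$ the set of primes dividing $2rH$. The decomposition group of a prime of even order modulo $r$ contains complex conjugation, so no prime of $S$ splits in $K/F$. Put
$$\alpha=(\zeta-\zeta^{-1})(\zeta x+\zeta^{-1}y),\qquad\text{so that}\qquad \alpha-\bar\alpha=(\zeta^2-\zeta^{-2})(x+y).$$
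The factors $x+\zeta^iy$ are pairwise coprime away from $r$, and a prime $q\not\equiv1\pmod r$ dividing $x^r+y^r$ divides $x+y$; see \cite[\S2]{DF}. By the first fact, $\alpha$ is $p$-admissible. It has valuation $1$ at the prime above $r$, because $r\nmid x+y$. By the second fact, $\alpha/\bar\alpha\equiv1$ modulo the primes above an odd prime factor of $H$. In view of (\ref{Jint}), Theorem \ref{general} bounds $p$.\qed

\begin{thebibliography}{99}
\bibitem{BBF} M. A. Bennett, C. Bruni and N. Freitas, Sums of two cubes as twisted perfect powers, revisited, Algebra Number Theory 12 (2018).
\bibitem{BD} M. A. Bennett and S. R. Dahmen, Klein forms and the generalized superelliptic equation, Ann. of Math. 177 (2013).
\bibitem{BS} M. A. Bennett and C. M. Skinner, Ternary Diophantine equations via Galois representations and modular forms, Canad. J. Math. 56 (2004).
\bibitem{BP} Yu. Bilu and P. Parent, Serre's uniformity problem in the split Cartan case, Ann. of Math. 173 (2011).
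\bibitem{Bl} D. Blasius, Hilbert modular forms and the Ramanujan conjecture, in: Noncommutative Geometry and Number Theory, Vieweg, 2006.
\bibitem{BCDT} C. Breuil, B. Conrad, F. Diamond and R. Taylor, On the modularity of elliptic curves over $\Q$: wild 3-adic exercises, J. Amer. Math. Soc. 14 (2001).
\bibitem{CIKO} B. G. Cakti, E. Isik, Y. Kara and E. Ozman, Solving equations of signature $(p,p,2)$ with coefficients over number fields, arXiv:2602.18871.
\bibitem{Ca} H. Carayol, Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
\bibitem{CG} P.-J. Cazorla Garc\'ia, Asymptotic Fermat's Last Theorem for a family of equations of signature $(2,2n,n)$, Mathematika 70 (2024).
\bibitem{DG} H. Darmon and A. Granville, On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$, Bull. London Math. Soc. 27 (1995).
\bibitem{DM} H. Darmon and L. Merel, Winding quotients and some variants of Fermat's Last Theorem, J. Reine Angew. Math. 490 (1997).
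\bibitem{DF} L. Dieulefait and N. Freitas, Fermat-type equations of signature $(13,13,p)$ via Hilbert cuspforms, arXiv:1112.4521.
\bibitem{FK} N. Freitas and A. Kraus, Asymptotic Fermat over almost all real quadratic fields, arXiv:2612.28053.
\bibitem{FLS} N. Freitas, B. V. Le Hung and S. Siksek, Elliptic curves over real quadratic fields are modular, Invent. Math. 201 (2015).
\bibitem{FS} N. Freitas and S. Siksek, The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields, Compos. Math. 151 (2015).
\bibitem{IKO} E. Isik, Y. Kara and E. Ozman, On ternary Diophantine equations of signature $(p,p,2)$ over number fields, Turkish J. Math. 44 (2020).
\bibitem{IK} W. Ivorra and A. Kraus, Quelques r\'esultats sur les \'equations $ax^p+by^p=cz^2$, Canad. J. Math. 58 (2006).
\bibitem{Kr} A. Kraus, Majorations effectives pour l'\'equation de Fermat g\'en\'eralis\'ee, Canad. J. Math. 49 (1997).
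\bibitem{Mo} D. Mocanu, Asymptotic Fermat for signatures $(p,p,2)$ and $(p,p,3)$ over totally real fields, Mathematika 68 (2022).
\bibitem{Se} J.-P. Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, Invent. Math. 15 (1972).
\bibitem{ST} J.-P. Serre and J. Tate, Good reduction of abelian varieties, Ann. of Math. 88 (1968).
\bibitem{Ta} R. Taylor, On Galois representations associated to Hilbert modular forms, Invent. Math. 98 (1989).
\end{thebibliography}

\end{document}
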